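\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}
\title{Isolation and Extremal Scheduling Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighting of $n$ items isolates a family of sets if exactly one set has minimum weight. For the bases of a matroid, the number of isolating weightings in $[k]^n$ is a scheduling polynomial. We prove that, for an arbitrary family, the weightings with a unique smallest entry can be matched to distinct isolating weightings by lowering entries and keeping the minimum fixed. In particular there are at least $n\sum_{j<k}j^{n-1}$ isolating weightings, which is the sharp form of the Isolation Lemma conjectured by Faber and Harris.

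For every $k\geq 3$ we determine all inclusion-free families that attain the bound. They are the singletons, their complements, and the edges of a $4$-cycle. The matching theorem also holds for integer vectors with entries at most $d$. It therefore bounds the scheduling polynomials and scheduling quasisymmetric functions of all lattice generalized permutahedra.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a non-empty family of subsets of $[n]=\{1,\ldots,n\}$, where $n\geq2$. A vector $w\in[k]^n$ gives each $e\in H$ the weight $\sum_{j\in e}w_j$. We call $w$ \emph{isolating} if exactly one member of $H$ has minimum weight. If $H$ is the set of bases of a matroid, this property depends only on the relative order of the entries of $w$. It is then a scheduling problem in the sense of Breuer and Klivans~\cite{BK}, and its scheduling function is the matroid invariant of Billera, Jia and Reiner~\cite{BJR}. Breuer and Klivans suggest the resulting polynomials as the right setting in which to extend the constraints on chromatic polynomials found by Hersh and Swartz~\cite{HS}.

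We ask how few solutions such a problem can have. The question makes sense for every family $H$, and in that generality it asks for the optimal form of the Isolation Lemma of Mulmuley, Vazirani and Vazirani~\cite{MVV}. Their argument gives at least $k^n-nk^{n-1}$ isolating weightings, and Ta-Shma~\cite{TS} improved this to $(k-1)^n$. Faber and Harris~\cite{FH} conjectured that the true minimum is
\begin{equation}\label{eq:FH}
 n\sum_{j=1}^{k-1}j^{n-1},
\end{equation}
the value for the family of all singletons. They proved this for $k=2$ and for linear and $1$-degenerate hypergraphs, and they obtained asymptotic results for $k\gg n$. The Isolation Lemma was extended to vectors in $\{0,\ldots,d\}^n$ by A.~Klivans and Spielman~\cite{KS}. In that setting Grigoriev and Podolskii~\cite{GP} proved the bound $(k-d)^n$.

Our first result, Theorem~\ref{thm:main}, is a matching theorem for all $d$. Consider the weightings in which one entry is smaller than every other entry by at least $d$. We show that they can be sent to distinct isolating weightings without raising any entry and without changing the minimum. This gives the lower bound $n\sum_{j=1}^{k-d}j^{n-1}$, which exceeds $(k-d)^n$ for $k>d$ and is \eqref{eq:FH} for $d=1$. Since the matching only lowers entries, it also gives sharp bounds for non-uniform random weights and inequalities between scheduling quasisymmetric functions. Our second result, Theorem~\ref{thm:equality}, lists all inclusion-free families that attain \eqref{eq:FH} when $k\geq3$.

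The idea of lowering the weights on an optimal set is Ta-Shma's. Faber and Harris applied it to weightings with a unique smallest entry, where different weightings can have the same image. We remove these collisions by lowering only the items that precede the smallest entry in a random order. The averaging step is the one familiar from the Caro--Wei bound, see~\cite{AS}.

Two limitations should be stated. The bare inequality \eqref{eq:FH} may have been proved independently since~\cite{FH}, and we claim no priority for it. For $d\geq2$ we do not find the exact minimum. Our bound has the correct exponential rate, but it may be too small by a factor of order $n^{d-1}$; see Example~\ref{ex:partial}.

\section{Preliminaries and Isolating Weightings}

Throughout, $n\geq2$ and $d\geq1$. Vectors are compared coordinatewise, and a set is identified with its indicator vector.

\begin{definition}
A \emph{selection problem} of width $d$ consists of a non-empty antichain $X\subseteq\{0,\ldots,d\}^n$, a function $c:X\to\RR$, and strictly increasing functions $f_1,\ldots,f_n:[k]\to\RR$. The \emph{cost} of $x\in X$ at $w\in[k]^n$ is
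\[
 C_w(x)=c(x)+\sum_{j=1}^n f_j(w_j)\,x_j .
\]
The weighting $w$ is \emph{isolating} if $C_w$ has a unique minimizer, called the \emph{winner} at $w$. We write $\Iso$ for the set of isolating weightings.
\end{definition}

The \emph{standard costs} are $c=0$ and $f_j(a)=a$. With these costs, a vector that lies above another vector of $X$ is never a minimizer. An arbitrary family may therefore be replaced by its minimal elements, and the antichain hypothesis loses nothing. We use that hypothesis in the following form:
\begin{equation}\label{eq:antichain}
 \text{if } x,y\in X \text{ and } x\neq y, \text{ then } y_j<x_j \text{ for some } j.
\end{equation}

Let $D$ be the set of $w\in[k]^n$ for which there is an index $i$ with $w_j\geq w_i+d$ for all $j\neq i$. This index is unique, and we call it the \emph{pivot} of $w$. Choosing the pivot and its value shows that
\[
 |D|=n\sum_{j=1}^{k-d}j^{n-1}.
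\]

\begin{example}[Singletons]\label{ex:single}
Let $d=1$ and take the standard costs. If $X$ consists of the singletons, then $w$ is isolating exactly when its smallest entry is unique, so $\Iso=D$. If $X$ consists of the complements of the singletons, then $w$ is isolating exactly when its largest entry is unique. Again $|\Iso|=|D|$.
\end{example}

\begin{example}[The $4$-cycle]\label{ex:cycle}
Let $d=1$, $n=4$ and $X=\{12,23,34,41\}$, with the standard costs. A member of $X$ consists of one element of $\{1,3\}$ and one element of $\{2,4\}$. Thus $w$ is isolating exactly when $w_1\neq w_3$ and $w_2\neq w_4$, and
\[
 |\Iso|=k^2(k-1)^2=4\sum_{j=1}^{k-1}j^3=|D|.
\]
\end{example}

\section{The Matching Theorem}\label{sec:matching}

\begin{theorem}\label{thm:main}
For every selection problem of width $d$ there is an injection $\varphi:D\to\Iso$ such that
\[
 \varphi(w)\leq w \quad\text{and}\quad \min\varphi(w)=\min w
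\]
for all $w\in D$. In particular, $|\Iso|\geq n\sum_{j=1}^{k-d}j^{n-1}$.
\end{theorem}

To each linear order $\sigma$ on $[n]$ and each $w\in D$ we will attach a set $\Phi_\sigma(w)$ of isolating weightings. For fixed $\sigma$ these sets are disjoint. Some may be empty, but for fixed $w$ their average size is at least one.

\subsection{Lowering weights}
Fix $w\in D$ with pivot $i$, and let $a=w_i$. Define the \emph{relaxed cost} of $y\in X$ by
\[
 R_w(y)=c(y)+f_i(a)\,y_i+\sum_{j\neq i}\ \sum_{s=1}^{y_j}f_j(w_j-s+1).
\]
All arguments lie in $[k]$, because $w_j\geq a+d$. If $d=1$, then $R_w=C_w$.

For $x\in X$ and $T\subseteq[n]\setminus\{i\}$, define $v=v(w,x,T)$ by $v_i=a$ and, for $j\neq i$,
\begin{equation}\label{eq:lower}
 v_j=\begin{cases}
 w_j-x_j & \text{if } j\in T \text{ or } x_j=0,\\
 w_j-x_j+1 & \text{otherwise.}
 \end{cases}
\end{equation}
Then $a\leq v_j\leq w_j$ for all $j$. Moreover,
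\begin{equation}\label{eq:bottom}
 \text{if } j\neq i \text{ and } v_j=a, \text{ then } x_j=d \text{ and } j\in T.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $x$ minimize $R_w$. Suppose that every other minimizer $y$ of $R_w$ has $y_j<x_j$ for some $j\in T$. Then $v(w,x,T)$ is isolating with winner $x$.
\end{lemma}

\begin{proof}
Let $v=v(w,x,T)$. We claim that every $y\in X$ satisfies
\begin{equation}\label{eq:compare}
 C_v(y)-C_v(x)\geq R_w(y)-R_w(x),
\end{equation}
and that the inequality is strict if $y_j<x_j$ for some $j\in T$. The function $c$ and the coordinate $i$ contribute equally to the two sides. Consider a coordinate $j\neq i$.

If $y_j>x_j$, then each $s$ with $x_j<s\leq y_j$ contributes $f_j(v_j)$ to the left side and $f_j(w_j-s+1)$ to the right side. Here $w_j-s+1\leq w_j-x_j\leq v_j$.

If $y_j<x_j$, then each $s$ with $y_j<s\leq x_j$ contributes $-f_j(v_j)$ to the left side and $-f_j(w_j-s+1)$ to the right side. Here $w_j-s+1\geq w_j-x_j+1\geq v_j$, and the last inequality is strict if $j\in T$. This proves the claim.

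Now let $y\neq x$. If $y$ does not minimize $R_w$, the right side of \eqref{eq:compare} is positive. If it does, the right side is zero and the inequality is strict. In both cases $C_v(y)>C_v(x)$.
\end{proof}

We divide $D$ into two types and define $\Phi_\sigma(w)$ accordingly.

\smallskip
\noindent\emph{Type I: some minimizer of $R_w$ has $i$-th coordinate less than $d$.}
Fix a minimizer $x$ with $x_i$ as small as possible, and put $T=[n]\setminus\{i\}$. Every other minimizer $y$ has $y_i\geq x_i$, so the hypothesis of Lemma~\ref{lem:lower} holds by \eqref{eq:antichain}. Set $\Phi_\sigma(w)=\{v(w,x,T)\}$ for all $\sigma$.

\smallskip
\noindent\emph{Type II: every minimizer of $R_w$ has $i$-th coordinate $d$.}
Let $T$ be the set of items that precede $i$ in $\sigma$. Call a minimizer $x$ \emph{good} if it satisfies the hypothesis of Lemma~\ref{lem:lower} for this $T$. Set
\[
 \Phi_\sigma(w)=\{v(w,x,T)\mid x \text{ is good}\}.
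\]

In both cases $\Phi_\sigma(w)\subseteq\Iso$. Distinct good minimizers give distinct weightings, since the winners differ.

\subsection{Decoding and averaging}

\begin{lemma}\label{lem:decode}
For fixed $\sigma$, the sets $\Phi_\sigma(w)$ with $w\in D$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We recover $w$ from $\sigma$ and an element $v\in\Phi_\sigma(w)$. The vector $x$ is the winner at $v$, and $a=\min v$. The set $J=\{j\mid v_j=a\}$ contains the pivot. By \eqref{eq:bottom}, every other $j\in J$ has $x_j=d$ and lies in $T$.

It follows that $w$ has type I exactly when $J$ contains an index $j$ with $x_j<d$, and that index is then the pivot. Otherwise $w$ has type II, and the pivot is the last element of $J$ in the order $\sigma$. The type and the pivot determine $T$, and \eqref{eq:lower} then determines $w$.
\end{proof}

\begin{lemma}\label{lem:average}
If $\sigma$ is uniformly random, then $\mathbb{E}\,|\Phi_\sigma(w)|\geq1$ for every $w\in D$.
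\end{lemma}

\begin{proof}
For type I there is nothing to prove. Suppose that $w$ has type II and that $R_w$ has $N$ minimizers. Fix one of them, $x$. For each other minimizer $y$, use \eqref{eq:antichain} to choose an index $j$ with $y_j<x_j$. Since $y_i=x_i=d$, this index is not $i$. The chosen indices form a set $B$ with $|B|\leq N-1$, and $x$ is good whenever all of $B$ precedes $i$. Hence
\begin{equation}\label{eq:good}
 \Pr(x \text{ is good})\geq\frac1{|B|+1}\geq\frac1N .
\end{equation}
Summing over the $N$ minimizers proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma(w)=\bigcup_\sigma\Phi_\sigma(w)$. Every $v\in\Gamma(w)$ is isolating and satisfies $v\leq w$ and $\min v=\min w$. For $W\subseteq D$ and every $\sigma$, Lemma~\ref{lem:decode} gives
\[
 \Bigl|\bigcup_{w\in W}\Gamma(w)\Bigr|\geq\sum_{w\in W}|\Phi_\sigma(w)| .
\]
By Lemma~\ref{lem:average}, the average of the right side over $\sigma$ is at least $|W|$. Hall's marriage theorem now provides distinct representatives $\varphi(w)\in\Gamma(w)$.
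\end{proof}

\begin{corollary}\label{cor:random}
Let $H$ be a non-empty family of subsets of $[n]$.
\begin{enumerate}[(i)]
\item Let $w\in[k]^n$ be random, with a law $p$ such that $v\leq w$ implies $p(v)\geq p(w)$. Then $w$ is isolating with probability at least $\Pr(\text{the smallest entry of $w$ is unique})$.
\item Let $w_1,\ldots,w_n$ be independent, positive and finitely supported, with no atom of probability greater than $1/k$. Then the set of minimum weight in $H$ is unique with probability at least $nk^{-n}\sum_{j=1}^{k-1}j^{n-1}$.
\end{enumerate}
The family of singletons attains the first bound for every $p$, and the second for uniform weights in $[k]$.
\end{corollary}

\begin{proof}
The weights are positive, so we may assume that $H$ is inclusion-free. For (i),
\[
 p(\Iso)\geq\sum_{w\in D}p(\varphi(w))\geq p(D).
\]
For (ii), the vertices of the polytope $\{q\mid 0\leq q_s\leq1/k,\ \sum_s q_s=1\}$ are the uniform distributions on $k$-element sets. The law of $w$ is therefore a mixture of uniform distributions on grids $A_1\times\cdots\times A_n$ with $|A_j|=k$. Apply Theorem~\ref{thm:main} to each grid, with $f_j$ listing $A_j$ in increasing order. The last assertion follows from Example~\ref{ex:single}.
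\end{proof}

\section{Extremal Problems and Scheduling Functions}

\subsection{The cases of equality}

\begin{theorem}\label{thm:equality}
Let $k\geq3$, and let $H$ be a non-empty inclusion-free family of subsets of $[n]$ with the standard costs. Then $|\Iso|=n\sum_{j=1}^{k-1}j^{n-1}$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $H$ consists of all sets of size $1$;
\item $H$ consists of all sets of size $n-1$;
\item $n=4$ and $H$ is the edge set of a $4$-cycle.
\end{enumerate}
\end{theorem}

Sufficiency was shown in Examples~\ref{ex:single} and~\ref{ex:cycle}. For necessity, we first record what equality forces in the construction of Section~\ref{sec:matching}. Here $d=1$, so the minimizers of $R_w$ are the sets of minimum weight at $w$.

\begin{lemma}\label{lem:tight}
Suppose that $|\Iso|=|D|$, and let $w\in D$ have pivot $i$.
\begin{enumerate}[(a)]
\item Every isolating $v$ has $\min v<k$, and $v_j<k$ for each element $j$ of its winner.
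\item If $w$ has type I, then exactly one minimizer $e'$ avoids $i$. Every minimizer $e$ satisfies $e\setminus\{i\}\subseteq e'$.
\item If $w$ has type II and $e$ is a minimizer, then the sets $e\setminus e'$, where $e'$ runs over the other minimizers, are distinct singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\sigma$ we have $\sum_{w\in D}|\Phi_\sigma(w)|\leq|\Iso|=|D|$, and the average of the left side is at least $|D|$. Hence the sets $\Phi_\sigma(w)$ cover $\Iso$ for \emph{every} $\sigma$, and Lemma~\ref{lem:average} holds with equality for every $w$.

(a) By the covering property, $\min v$ is the minimum of an element of $D$, so it is less than $k$. Suppose that $j$ lies in the winner and $v_j=k$. Choose $\sigma$ with $j$ first, and let $v\in\Phi_\sigma(u)$. Then $j$ is not the pivot of $u$, so $j\in T$ whatever the type of $u$. Thus $v_j=u_j-1<k$, a contradiction.

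(b) Put $T=[n]\setminus\{i\}$ and choose $\sigma$ with $i$ last. For any minimizer $e'$ avoiding $i$, the weighting $v(w,e',T)$ is isolating with winner $e'$ by Lemma~\ref{lem:lower}. It lies in some $\Phi_\sigma(u)$, and the procedure in Lemma~\ref{lem:decode} returns $u=w$. Since $|\Phi_\sigma(w)|=1$, the set $e'$ is unique.

Suppose that a minimizer $e$ has $e\setminus\{i\}\not\subseteq e'$. Then $i\in e$. Every other minimizer omits an element of $e\setminus\{i\}$: the set $e'$ does so by assumption, and the others do so by \eqref{eq:antichain}, since they contain $i$. Hence $v(w,e,T)$ is isolating with winner $e$, and it lies in some $\Phi_\sigma(u)$. All its smallest entries are indexed by elements of $e$. The decoding procedure therefore shows that $u$ has type II, has pivot $i$, and equals $w$. This contradicts the type of $w$.

(c) Both inequalities in \eqref{eq:good} are equalities, for every choice of $B$. If two of the sets $e\setminus e'$ met, we could choose $|B|<N-1$. So these sets are disjoint. If one of them had two elements, there would be a second choice $B'\neq B$ of the same size. In an order where the predecessors of $i$ are exactly $B'$, the set $e$ is good although $B$ does not precede $i$. The first inequality in \eqref{eq:good} would then be strict.
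\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Assume equality. Let $r$ be the smallest size of a member of $H$, and let $\MM$ consist of the members of size $r$. By Lemma~\ref{lem:tight}(a), the constant weighting $k$ is not isolating. Hence $|\MM|\geq2$ and $r\geq1$. In the weightings below, every entry that is not specified equals $k$.

Give a single item $i$ the weight $k-1$. Sets of size greater than $r$ have weight at least $k(r+1)-1>kr$, so all minimizers lie in $\MM$. If no member of $\MM$ contained $i$, at least two minimizers would avoid $i$, contrary to Lemma~\ref{lem:tight}(b). Thus every item lies in a member of $\MM$, and the minimizers are exactly the members of $\MM$ that contain $i$. Lemma~\ref{lem:tight}(c) now gives the following property.
\begin{enumerate}
\item[(A)] If $i\in e\in\MM$, then the sets $e\setminus e'$ with $i\in e'\in\MM\setminus\{e\}$ are distinct singletons.
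\end{enumerate}
If $r=1$, then $H$ contains all singletons, and (i) holds. Assume from now on that $r\geq2$.

Let $j\in e\in\MM$, and give the elements of $e\setminus\{j\}$ the weight $k-1$. The minimizers are the members of $\MM$ that contain $e\setminus\{j\}$. By Lemma~\ref{lem:tight}(a), the set $e$ is not the only one. This proves a second property.
\begin{enumerate}
\item[(B)] If $j\in e\in\MM$, then $(e\setminus\{j\})\cup\{b_j\}\in\MM$ for some $b_j\notin e$.
\end{enumerate}

For distinct items $i,p,q$, let $w^{ipq}\in D$ give $i$ the weight $k-2$ and give $p$ and $q$ the weight $k-1$. Since $k\geq3$, every set of size greater than $r$ has weight at least $k(r+1)-4>kr-2$ at $w^{ipq}$.

Suppose that $r=2$. By (A) and (B), the graph $\MM$ is $2$-regular on $[n]$. Unless it is a single cycle of length $3$ or $4$, it has a vertex $i$ and an edge $\{p,q\}$ with neither end equal or adjacent to $i$. The minimizers at $w^{ipq}$ are then $\{p,q\}$ and the two edges at $i$, all of weight $2k-2$. This contradicts the second assertion of Lemma~\ref{lem:tight}(b). So $\MM$ is a triangle or a $4$-cycle. In either graph every three vertices contain an edge, so $H=\MM$, and (ii) or (iii) holds.

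Suppose that $r\geq3$, and fix $e\in\MM$. For distinct $j,l\in e$, the sets $(e\setminus\{j\})\cup\{b_j\}$ and $(e\setminus\{l\})\cup\{b_l\}$ have a common element. By (A), the first has only one element outside the second. That element is $l$, so $b_j=b_l$. Thus every $e\in\MM$ lies in a set $Q$ of size $r+1$ all of whose $r$-subsets belong to $\MM$.

Fix such a set $Q$. We claim that a member $g\in\MM$ with $g\not\subseteq Q$ is disjoint from $Q$. Suppose instead that $i\in g\cap Q$. By (A), the set $g$ shares $r-1$ elements with each $r$-subset of $Q$ containing $i$. Since $|g\cap Q|\leq r-1$, the set $g\cap Q$ has size $r-1$ and lies in all these subsets. Their intersection is $\{i\}$, which contradicts $r\geq3$.

If there is an item $z\notin Q$, choose a set $Q'\ni z$ of size $r+1$ all of whose $r$-subsets belong to $\MM$. Its $r$-subsets through $z$ cover $Q'$, so $Q'\cap Q=\emptyset$ by the claim. Take $i\in Q$ and distinct $p,q\in Q'$. No member of $\MM$ meets both $Q$ and $Q'$, so the minimum weight at $w^{ipq}$ is $kr-2$. It is attained by the $r-1\geq2$ subsets of $Q'$ of size $r$ that contain $p$ and $q$. These avoid $i$, contrary to Lemma~\ref{lem:tight}(b). Hence $Q=[n]$, and (ii) holds.
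\end{proof}

\subsection{Scheduling polynomials and quasisymmetric functions}

A \emph{generalized permutahedron} is a polytope $P\subset\RR^n$ whose edges are parallel to differences of standard basis vectors. Whether $w$ is minimized at a unique vertex of $P$ depends only on the relative order of the entries of $w$. This is the scheduling problem attached to $P$ in~\cite{BK}. Let $\chi_P(k)$ count its solutions in $[k]^n$, and let
\[
 F_P(z)=\sum_{w}z_{w_1}\cdots z_{w_n}
\]
be its scheduling quasisymmetric function, summed over all solutions in positive integers.

\begin{corollary}\label{cor:gp}
Let $P$ be a lattice generalized permutahedron contained in $[0,d]^n$. Then
\[
 \chi_P(k)-\chi_P(k-1)\geq n(k-d)^{n-1}\qquad\text{for all } k>d.
\]
If $z_1\geq z_2\geq\cdots\geq0$ and only finitely many $z_a$ are non-zero, then
\[
 F_P(z)\geq n\sum_{a\geq1}z_a\,(z_{a+d}+z_{a+d+1}+\cdots)^{n-1}.
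\]
\end{corollary}

\begin{proof}
The vertices of $P$ have a common coordinate sum. They therefore form an antichain, and adding a constant to all weights preserves the minimizers. So $\chi_P(k)-\chi_P(k-1)$ counts the isolating weightings in $[k]^n$ with minimum $1$. The set $D$ has $n(k-d)^{n-1}$ elements with minimum $1$, and Theorem~\ref{thm:main} gives the first inequality. For the second, choose $k$ so that $z_a=0$ for $a>k$. Since $\varphi(w)\leq w$, the value of the monomial of $\varphi(w)$ is at least that of the monomial of $w$. Sum over $w\in D$.
\end{proof}

\begin{example}[Matroid polytopes]
For the base polytope of a matroid $M$ on $[n]$ we have $d=1$, and $F_P$ is the Billera--Jia--Reiner function. By Corollary~\ref{cor:gp}, the uniform matroid $U_{1,n}$ minimizes the scheduling polynomial at every positive integer, and it minimizes $F_P$ at every point $z$ as above. By Theorem~\ref{thm:equality}, the only matroids with the same number of $k$-schedules for even one $k\geq3$ are $U_{1,n}$, $U_{n-1,n}$ and, for $n=4$, the direct sum $U_{1,2}\oplus U_{1,2}$.
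\end{example}

\begin{example}[Larger width]\label{ex:partial}
Let $n>d$, and let $P$ be the convex hull of the permutations of $(d,d-1,\ldots,1,0,\ldots,0)$. A weighting is isolating exactly when its $d$ smallest entries are distinct and smaller than all the others. Sorting by the value $j$ of the $d$-th smallest entry gives
\[
 \chi_P(k)=n(n-1)\cdots(n-d+1)\sum_{j=d}^{k-1}\binom{j-1}{d-1}(k-j)^{n-d}.
\]
For fixed $k>d$ this has order $n^d(k-d)^n$, while the bound in Theorem~\ref{thm:main} has order $n(k-d)^n$. The base $k-d$ is therefore optimal, even among generalized permutahedra. For $d=1$ the two expressions coincide. For $d\geq2$ we do not know whether this polytope has the fewest isolating weightings among all selection problems of width $d$.
\end{example}

\begin{thebibliography}{9}

\bibitem{AS}
N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

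\bibitem{BJR}
L.~J.~Billera, N.~Jia, and V.~Reiner, \emph{A quasisymmetric function for matroids}, European J. Combin. \textbf{30} (2009), 1727--1757.

\bibitem{BK}
F.~Breuer and C.~J.~Klivans, \emph{Scheduling problems}, J. Combin. Theory Ser. A \textbf{139} (2016), 59--79; arXiv:1401.2978.

\bibitem{FH}
V.~Faber and D.~G.~Harris, \emph{Tight bounds and conjectures for the isolation lemma}, Australas. J. Combin. \textbf{70} (2018).

\bibitem{GP}
D.~Grigoriev and V.~V.~Podolskii, \emph{Tropical combinatorial Nullstellensatz and sparse polynomials}, Found. Comput. Math. \textbf{20} (2020).

\bibitem{HS}
P.~Hersh and E.~Swartz, \emph{Coloring complexes and arrangements}, J. Algebraic Combin. \textbf{27} (2008), 205--214.

\bibitem{KS}
A.~R.~Klivans and D.~A.~Spielman, \emph{Randomness efficient identity testing of multivariate polynomials}, Proc. 33rd ACM Symposium on Theory of Computing, 2001, 216--223.

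\bibitem{MVV}
K.~Mulmuley, U.~V.~Vazirani, and V.~V.~Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987), 105--113.

\bibitem{TS}
N.~Ta-Shma, \emph{A simple proof of the Isolation Lemma}, Electronic Colloquium on Computational Complexity, Report TR15-080, 2015.

\end{thebibliography}

\end{document}
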